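\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\E{\mathop{\mathbb{E}}\nolimits}
\def\one{\mathbf{1}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cT{\mathcal{T}}
\def\Q{\mathbb{Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{{\huge Scheduling Is Not Optimal for Hard-deadline Communication over Multiuser Fading Channels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each of $K$ users must send or receive a packet within $T$ slots of a Gaussian fading channel. The channel is known causally, no outage is allowed, and the expected energy is to be minimized. This problem is usually posed as one of scheduling bits over slots, which loses nothing when $T=1$, when the channel is known in advance, or in the ergodic limit. Here it is studied over all coding strategies, and scheduling is shown to be suboptimal. For the two-user downlink, the minimum energy is characterized exactly for every deadline and every fading process. For any number of symmetric users with i.i.d.\ fading, the energy in excess of ergodic waterfilling grows as a multiple of $\log T$. The multiple is found in closed form for the best scheduler, the best downlink code and the best uplink code. The three values are distinct, so uplink-downlink duality fails under a causal deadline. Finally, the largest factor by which coding can increase the common packet size on the downlink is shown to be $\Theta(K^{1/3})$.
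\end{abstract}

\section{Introduction}

The limits of multiuser communication over fading channels are known when the deadline is one slot and when there is no deadline. Delay-sensitive traffic lies in between: a packet may use several slots, but the transmitter cannot see the later ones. Lee and Jindal \cite{LJ} studied this regime for one user. They showed, among other results, that a modified waterfilling policy attains the ergodic energy per slot as the deadline $T$ grows, and they asked whether their asymptotically optimal policies extend to multiuser channels.

With several users, a more basic question comes first. A \emph{scheduler} picks a rate vector in each slot and delivers it with a capacity-achieving code for that slot. This architecture is optimal for $T=1$, for non-causal channel state information (CSI), and in the ergodic limit. In each of these cases the uplink and the downlink also require the same energy. We show that both facts fail under a finite deadline with causal CSI, and we determine what replaces them:
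\begin{itemize}
\item For two users and any $T$, the minimum downlink energy is the value of an explicit convex program. It is attained by a code in which the strong receiver overhears bits that the weak receiver will obtain only later.
\item For $K$ symmetric users, i.i.d.\ fading and large $T$, the minimum energy is $T\bar E+(\kappa_m+o(1))\log T$, where $\bar E$ is the ergodic energy. A single formula gives $\kappa_m$, with $m=1$ for scheduling, $m=2$ for the downlink and $m=\infty$ for the uplink, and $\kappa_\infty<\kappa_2<\kappa_1$.
\item For $K$ users and arbitrary fading, downlink coding increases the common packet size by a factor of at most $36K^{1/3}$. There are fading processes for which the factor is of this order.
\end{itemize}

The gain arises because a causal transmitter must sometimes serve a weak user who has fallen behind. Later it may have to do the same with the roles of the two users reversed. A scheduler pays an energy premium on both occasions. A downlink code can use the first payment to cancel the second, and an uplink receiver can wait until the deadline to decide who was served.

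\subsection{Prior Work}

Single-user deadline scheduling with causal CSI is treated in \cite{Fu,LJ0,LJ}, and the dual problem of rate maximization in \cite{Negi}. Multiuser schedulers are studied under deadlines in \cite{Tarello,Shuman,Ovaisi} and under average delay in \cite{Neely}, following \cite{Berry}. These works optimize over schedulers. Joint decoding across slots with causal CSI is used in \cite{CTV} for an uplink in which the delivered rates may depend on the fading.

The ergodic and one-slot capacity regions are given in \cite{KH,TH,LG}. With non-causal CSI the downlink is a product of degraded broadcast channels, for which separate coding of private messages is optimal \cite{ElGamal,Tse}. Uplink-downlink duality is due to \cite{JVG}. We are not aware of an earlier capacity result for the downlink with fixed packet sizes, causal CSI and $1<T<\infty$.

Several of our tools are borrowed. Logarithmic penalties and re-solving policies are familiar in online allocation \cite{Lueker,Jasin,Bray}, as are martingale lower bounds in dynamic programming \cite{BSS}. Our treatment of schedulers follows that line; the main work is to handle arbitrary codes. Overheard bits and physically degraded outer bounds are used for broadcast channels with feedback \cite{OL,GT}. There the overhearing results from noise that the transmitter cannot foresee, whereas here it is created deliberately in a slot whose gains are known. We also use a common codeword for receivers with different side information \cite{Tuncel}, the resolution of an overloaded codeword by later bits \cite{TP}, and coded multicasting \cite{BK,MN}.

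\section{Problem Setup}

Slots are indexed in ascending order, $t=1,\dots,T$, and each contains $n$ complex channel uses. Information is measured in nats and divided by $n$; ``bits'' is used as a generic term. User $k$ has power gain $g_{k,t}>0$ and noise level $N_{k,t}=1/g_{k,t}$. The downlink and the uplink are, respectively,
\[
Y_{k,t}=X_t+\sqrt{N_{k,t}}\,Z_{k,t},\qquad\qquad
Y_t=\sum_k\sqrt{g_{k,t}}\,X_{k,t}+Z_t,
\]
with white Gaussian noise of unit variance. The gains up to slot $t$ generate the $\sigma$-field $\cF_t$ and are known to all terminals in slot $t$. There is no other feedback. In each slot, $s$ and $w$ denote the strongest and second strongest users, with ties broken by index, and $d_k=N_k-N_s$. The slot index is dropped when it is clear.

The messages $W_k$ are independent and uniform. An input in slot $t$ is a function of its transmitter's messages and of the gains up to $t$, and decoding takes place after slot $T$. A sequence of codes \emph{delivers} $B=(B_1,\dots,B_K)$ if, as $n\to\infty$, the message sizes tend to $B$ and the error probability, averaged over the fading, tends to zero. Its energy is the upper limit of $1/n$ times the expected total transmitted energy. The infimum of this energy is denoted by $J_T^{\rm dl}(B)$ on the downlink and by $J_T^{\rm ul}(B)$ on the uplink.

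If the users are sorted so that $N_{(1)}\ge\dots\ge N_{(K)}$, the least energy that delivers a vector $b$ within one slot is, on either link \cite{JVG},
\begin{equation}\label{eq:E}
\cE(b)=\sum_{i=1}^K N_{(i)}\,e^{b_{(1)}+\dots+b_{(i-1)}}\left(e^{b_{(i)}}-1\right).
\end{equation}
This function is convex and increasing. When $s$ receives $b$ bits and one other user $k$ receives $x$ bits, it becomes
\begin{equation}\label{eq:E2}
\cE_k(b,x)=N_s\left(e^{b+x}-1\right)+d_k\left(e^x-1\right).
\end{equation}
We call the second term the \emph{premium} for serving a weaker user. A scheduler is an adapted sequence $b_t\ge0$ with $\sum_tb_t=B$, and $J_T^{\rm sch}(B)$ is the infimum of $\E\sum_t\cE(b_t)$. Schedulers may thus use superposition and successive decoding within a slot, and $J_T^{\rm dl},J_T^{\rm ul}\le J_T^{\rm sch}$. For $K=1$, $J_T^{\rm sch}$ is the optimal cost studied in \cite{LJ}.

\section{Coding \& Scheduling Strategies}

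\subsection{The Overhearing Code}

Each message is cut into pieces, in a way that may depend causally on the fading. A downlink slot is either \emph{ordinary}, delivering pieces of sizes $b$ at energy $\cE(b)$, or \emph{layered}. A layered slot has energy $P$ and carries the sum of two Gaussian codewords. The inner codeword has energy $P^{\rm in}$ and delivers a piece of $W_s$ of size $\log(1+P^{\rm in}/N_s)$. The outer codeword is indexed jointly by four further undelivered pieces, which we name by their sizes:
\begin{itemize}
\item a piece $x$ of $W_w$, which is delivered;
\item a piece $x'$ of $W_w$ that $s$ overheard earlier, which is delivered;
\item a piece $v$ of $W_s$ that $w$ overheard earlier, which is delivered;
\item a piece $z$ of $W_w$, which stays undelivered but is now \emph{overheard} by $s$.
\end{itemize}
We require
\begin{equation}\label{eq:layer}
x+x'\le\log\frac{P+N_w}{P^{\rm in}+N_w},\qquad\qquad
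x+z+v\le\log\frac{P+N_s}{P^{\rm in}+N_s}.
\end{equation}
Superposition coding leaves the second inequality slack. The piece $z$ fills this slack, so $w$ must postpone decoding until $z$ reaches it in a later slot.

\begin{proposition}\label{prop:dl}
If every piece is almost surely delivered by slot $T$, then $J_T^{\rm dl}(B)$ is at most the expected energy of the plan.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:codes}.
\end{IEEEproof}

\subsection{Joint Decoding}

On the uplink, each user sends one codeword that spans all slots and scales it causally.

\begin{proposition}\label{prop:ul}
Suppose that adapted energies $P_{k,t}$ satisfy, almost surely and for every set $\cA$ of users,
\begin{equation}\label{eq:mac}
\sum_t\log\Big(1+\sum_{k\in\cA}g_{k,t}P_{k,t}\Big)\ge\sum_{k\in\cA}B_k .
\end{equation}
Then $J_T^{\rm ul}(B)\le\E\sum_{k,t}P_{k,t}$.
\end{proposition}
\begin{IEEEproof}
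See Appendix \ref{app:codes}.
\end{IEEEproof}

\subsection{The Price Rule}\label{sec:price}

For large $T$ we use the following \emph{symmetric model}. There are $K\ge2$ users, and $B=\bar bT\one$ with $\bar b>0$. The gains are i.i.d.\ over users and slots and are bounded above. The noise level $N=1/g$ has finite mean, bounded density $f$ and distribution function $F$. The compactly supported distributions of \cite[Theorems 1 and 2]{LJ} are included.

The ergodic policy serves only the strongest user \cite{KH}, at rate $\rho=\log^+(\lambda/N_s)$. The water level $\lambda$ solves $\E\rho=R$, where $R=K\bar b$, and the energy per slot is $\bar E=\E(\lambda-N_s)^+$.

To correct a backlog, we shift the users' water levels by a small vector $y\in\mathbb R^K$. For $m\in\{1,2\}$, let
\begin{equation}\label{eq:price}
\begin{gathered}
\sigma=\log^+\frac{\lambda+y_s}{N_s},\qquad A=N_s(e^\sigma-1),\\
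x=\min\left\{\log\Big(1+\frac A{N_w}\Big),\ \log^+\frac{m(y_w-y_s)^+}{d_w}\right\},\qquad L=d_w(e^x-1).
\end{gathered}
\end{equation}
The rate vector $b(y)$ gives $\sigma-x$ to $s$ and $x$ to $w$. An ordinary slot delivers it at energy $A+L$. The rule is tuned for a transmitter that expects to pay only a fraction $1/m$ of the premium $L$.

\section{Exact \& Asymptotic Optimality}

\subsection{Two Users and Finite $T$: Optimality of the Overhearing Code}

Write $\Delta a$ for the increment of a process $a$ in the current slot.

\begin{theorem}\label{thm:two}
Let $K=2$. For every $T$, every $B$ and every joint distribution of the gains,
\begin{equation}\label{eq:two}
J_T^{\rm dl}(B)=\min\ \E\sum_{t=1}^T\max\left\{\cE_w(\Delta c_s,\Delta a_w),\ N_s\left(e^{\Delta a_s+\Delta c_w}-1\right)\right\}.
\end{equation}
The minimum is over adapted, non-decreasing, $\mathbb R^2$-valued processes with $a_0=c_0=0$, $a_t\le c_t$ and $a_T=c_T=B$. It is attained by an overhearing code.
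\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:two}.
\end{IEEEproof}

In the code, $a_k$ counts the bits of $W_k$ that have been delivered, and $c_k-a_k$ counts those that have only been overheard. Schedulers are the special case $a=c$. The program is convex, and for independent slots it is a dynamic program with a four-dimensional state. The sublevel sets of \eqref{eq:two} are the hard-deadline capacity regions.

\subsection{Large $T$: The Energy Cost of a Causal Deadline}

In the symmetric model, define $p=\Pr\{N_s<\lambda\}$ and
\[
\Gamma=K^2\int_0^\lambda(\lambda-u)f(u)^2\big(1-F(u)\big)^{K-2}\,du\ \in(0,\infty).
\]
The constant $\Gamma$ measures how often the two strongest users are nearly tied. In such slots bits can be moved between them at a small premium.

\begin{theorem}\label{thm:log}
In the symmetric model, let
\begin{equation}\label{eq:kappa}
\kappa_m=\frac\lambda2\left[\frac{\operatorname{Var}\rho}{p}+\frac{(K-1)\E[\rho^2]}{p+m\Gamma}\right],\qquad m\in\{1,2,\infty\}.
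\end{equation}
Then, as $T\to\infty$,
\begin{align*}
J_T^{\rm sch}(\bar bT\one)&=T\bar E+\kappa_1\log T+o(\log T),\\
J_T^{\rm dl}(\bar bT\one)&=T\bar E+\kappa_2\log T+o(\log T),\\
J_T^{\rm ul}(\bar bT\one)&=T\bar E+\kappa_\infty\log T+o(\log T).
\end{align*}
In particular, $J_T^{\rm ul}<J_T^{\rm dl}<J_T^{\rm sch}$ for all large $T$.
\end{theorem}
\begin{IEEEproof}
See Appendices \ref{app:local}--\ref{app:conv}.
\end{IEEEproof}

The first term in \eqref{eq:kappa} is the cost of finishing the total load on time. The second is the cost of dividing that load correctly among the users. Downlink coding halves the premium, which has the same effect as doubling $\Gamma$. No code does better, however many users it combines. Joint decoding on the uplink removes the second term entirely.

For example, let $K=2$, let $N$ be uniform on $[1,2]$, and let $\lambda=2$, so that $\bar b\approx0.21$. Then $p=1$, $\Gamma=2$ and $(\kappa_1,\kappa_2,\kappa_\infty)\approx(0.099,\,0.071,\,0.030)$. Coding removes about $28\%$ of the deadline penalty on the downlink and $70\%$ on the uplink.

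\section{Coding Gain}

Under i.i.d.\ fading and a long deadline, coding affects only the second-order term. For general fading it can change the packet size by an unbounded factor.

\begin{theorem}\label{thm:cube}
Consider $K$ users with a common packet size $b$.
\begin{enumerate}
\item[(a)] For every $T$, every $b$ and every joint distribution of the gains,
\[
J_T^{\rm sch}\left(\frac{b\one}{36K^{1/3}}\right)\le J_T^{\rm dl}(b\one).
\]
\item[(b)] For every $0<G<\lfloor K^{1/3}\rfloor/3$ there exist $T$, $b$ and a fading process with independent, non-identically distributed slots such that $J_T^{\rm sch}(b\one/G)>J_T^{\rm dl}(b\one)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:cube}.
\end{IEEEproof}

The exponent has a simple explanation. One coded multicast serves $G$ users if each holds the packets of the others. Such side information is cheap to supply when its owner is about $G$ times more likely than its holder to end up in need. Supplying it in both directions takes two rounds, each of which narrows the set of candidates by a factor $G$. This requires about $G^3$ users.

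\section{Conclusion}

With a hard deadline and causal CSI, scheduling and channel coding cannot be separated without loss, and the uplink and the downlink have different limits. We have found the exact two-user downlink energy, the logarithmic deadline penalty of both links for any number of symmetric users, and the order of the largest downlink coding gain. The exact downlink energy for $K\ge3$ and finite $T$ remains open. It would also be useful to know how much the same codes improve the power-delay tradeoff under random arrivals \cite{Berry,Neely}.

\appendices

\section{Proof of Propositions \ref{prop:dl} and \ref{prop:ul}}\label{app:codes}

Shrink all messages and pieces by a factor $1-\delta$ and round them to whole bits. Draw independent Gaussian codebooks, indexed by bit strings, for all slots and layers, and scale them to the planned energies. Fix a fading realization.

On the downlink, user $k$ first passes forward through the layered slots in which it is strongest. It knows $x'$ from an earlier such slot. The outer codewords consistent with $x'$ form a Gaussian codebook of rate $x+z+v$. By \eqref{eq:layer}, the user can decode this codebook while treating the inner codeword as noise. It then subtracts the result and decodes the inner codeword.

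User $k$ next passes backward through all slots. On reaching slot $t$, it knows all of its pieces delivered after $t$. If it plays the role of $w$ in a layered slot, it therefore knows $z$, and it knows $v$ from the forward pass. The first inequality in \eqref{eq:layer} lets it decode $x$ and $x'$. Ordinary slots are decoded as usual. A union bound over these finitely many steps shows that the error probability tends to zero.

On the uplink, a fixed realization is a parallel Gaussian multiple-access channel, and \eqref{eq:mac} is the usual condition for joint decoding with Gaussian codebooks \cite{EK}.

In both cases, dominated convergence gives vanishing error after averaging over the fading. Markov's inequality then gives fixed codebooks with vanishing error and with energy within $\delta$ of the planned value. Let $\delta\to0$ along a diagonal sequence.

\section{Proof of Theorem \ref{thm:two}}\label{app:two}

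\subsection{Conventions for All Converses}

Information quantities are evaluated for a fixed fading realization and divided by $n$. They are thus functions of the fading, and those involving only slots up to $t$ are $\cF_t$-measurable. The symbol $o_n$ denotes a non-negative term whose mean tends to zero as $n\to\infty$ with $T$ fixed. Fano's inequality gives $H(W_k|Y_k^T)=o_n$.

Only the marginal channels affect the individual error probabilities, so we make each downlink slot physically degraded. Let $V_t$ be the collection of all outputs in slot $t$; it is equivalent to $Y_{s,t}$. Let $W=(W_1,\dots,W_K)$ and
\[
P_t=\tfrac1n\E\big[\|X_t\|^2\,\big|\,\cF_t\big],\qquad \sigma_t=\log(1+P_t/N_s)\ge I(X_t;V_t).
\]
We use two known results. Bergmans' converse \cite{Bergmans,EK} states that if $U-X_t-V_t$ is a Markov chain, then
\begin{equation}\label{eq:berg}
\cE_k\big(I(X_t;V_t|U),\,I(U;Y_{k,t})\big)\le P_t .
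\end{equation}
Koml\'os' theorem \cite{Komlos} states that every $L^1$-bounded sequence of random vectors has a subsequence whose Ces\`aro means converge almost surely.

\subsection{Converse}

Set $a_{k,t}=I(W_k;Y_k^t)$ and $c_{k,t}=I(W_k;V^t|W_{3-k})$. These processes are adapted and non-decreasing. Independence of the messages gives $a_t\le c_t$, and $a_T,c_T\to B$ in $L^1$.

With $U=(W_w,V^{t-1})$ we have $\Delta a_w\le I(U;Y_{w,t})$ and $\Delta c_s=I(X_t;V_t|U)$. With $U'=(W_s,V^{t-1})$ we have $\Delta a_s\le I(U';V_t)$ and $\Delta c_w=I(X_t;V_t|U')$. Hence
\begin{equation}\label{eq:cons}
\cE_w(\Delta c_s,\Delta a_w)\le P_t,\qquad \Delta a_s+\Delta c_w\le\sigma_t .
\end{equation}
These constraints are closed and convex in $(a,c,P)$. Koml\'os' theorem and Fatou's lemma give a feasible point of \eqref{eq:two} whose cost is at most $J_T^{\rm dl}(B)$.

\subsection{Achievability}

Take a feasible $(a,c)$ and let $P_t$ be the summand in \eqref{eq:two}, so that \eqref{eq:cons} holds. We first construct a pair $(a',c')$ that satisfies \eqref{eq:cons} and also $\Delta a'_s\ge\Delta c'_s$.

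Put $S_k=a_k+c_{3-k}$, and define $S'_k$ likewise. The condition $a\le c$ is equivalent to $a_1+a_2\le\min_kS_k$, and \eqref{eq:cons} implies $\Delta S_s,\Delta S_w\le\sigma_t$. We maintain
\[
a'\ge a,\qquad S'\ge S,\qquad a'_1+a'_2\le\min_kS'_k .
\]
If $a'_{w,t-1}\ge a_{w,t}$, set $\Delta a'_s=\Delta c'_s=\sigma_t$ and $\Delta a'_w=\Delta c'_w=0$. Then $a'_s$, $S'_1$ and $S'_2$ all increase by $\sigma_t$, and every requirement holds.

Otherwise, prescribe $\Delta S'_s=\sigma_t$ and $\Delta S'_w=\Delta S_w$, and set
\begin{align*}
\Delta a'_w&=a_{w,t}-a'_{w,t-1}, & \Delta c'_s&=\Delta S_w-\Delta a'_w,\\
\Delta a'_s&=\min\Big\{\sigma_t,\ \min_kS'_{k,t}-a_{w,t}-a'_{s,t-1}\Big\}, & \Delta c'_w&=\sigma_t-\Delta a'_s .
\end{align*}
Here $0<\Delta a'_w\le\Delta a_w$, and the sum $\Delta c'_s+\Delta a'_w$ equals $\Delta c_s+\Delta a_w$. So \eqref{eq:cons} holds by \eqref{eq:E2}. Since
\[
\min_kS'_{k,t}\ge a'_{s,t-1}+a'_{w,t-1}+\Delta S_w=a'_{s,t-1}+a_{w,t}+\Delta c'_s
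\]
and $\sigma_t\ge\Delta c'_s$, we have $\Delta a'_s\ge\Delta c'_s$. Since $\min_kS'_{k,t}\ge a_{s,t}+a_{w,t}$ and $\sigma_t\ge\Delta a_s$, we have $a'_{s,t}\ge a_{s,t}$. The remaining invariants hold by construction.

Now cap $a'$ and $c'$ at $B$. This only reduces increments, and it preserves $\Delta a'_s\ge\Delta c'_s$ because $a'\le c'$. Rename the result $(a,c)$.

We arrange that after each slot $a_k$ bits of $W_k$ are delivered, $c_k-a_k$ are overheard, and $B_k-c_k$ are unused. Use a layered slot with an inner piece of $\Delta c_s$ unused bits and
\[
x=\min(\Delta a_w,\Delta c_w),\quad x'=(\Delta a_w-\Delta c_w)^+,\quad z=(\Delta c_w-\Delta a_w)^+,\quad v=\Delta a_s-\Delta c_s .
\]
The pieces $x$ and $z$ are taken from unused bits. All pieces are available because $a_t\le c_t\le B$. The two inequalities in \eqref{eq:layer} are exactly those in \eqref{eq:cons}, so Proposition \ref{prop:dl} applies.

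\section{Local Expansions for Theorem \ref{thm:log}}\label{app:local}

In Appendices \ref{app:local}--\ref{app:conv}, $c$ and $C$ denote positive constants that depend only on the symmetric model. Note that $\rho$ is bounded. Let $\Pi_0$ be the orthogonal projection on $\one$, let $\Pi_\perp=I-\Pi_0$, and put
\[
\gamma=\frac{\Gamma}{\lambda K^2},\qquad H_m=\frac{pI+m\Gamma\,\Pi_\perp}{\lambda K},\qquad H_\infty^{-1}=\frac{\lambda K}{p}\Pi_0 .
\]
The index $s$ is uniform and independent of $N_s$. So the ergodic rate vector $b(0)$ has mean $\bar b\one$ and covariance $\Sigma=(\operatorname{Var}\rho\;\Pi_0+\E[\rho^2]\,\Pi_\perp)/K$, and
\begin{equation}\label{eq:trace}
2\kappa_m=\operatorname{tr}(H_m^{-1}\Sigma).
\end{equation}

On the event $\{s=i,w=k\}$, the pair $(N_s,d_w)$ has density $f(u)f(u+d)(1-F(u+d))^{K-2}$. The function $f$ is bounded and translation is continuous in $L^1$. As $d\to0$, this density therefore tends in $L^1(du)$ to $f^2(1-F)^{K-2}$. Also $\int_0^\rho e^{-z}dz=(1-N_s/\lambda)^+$. For a bounded $h\ge0$ supported on $[0,1]$, it follows that
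\begin{equation}\label{eq:tie}
\E\left[\int_0^{\rho}h(d_we^z/\epsilon)\,dz;\ s=i,\,w=k\right]=\epsilon\gamma\int_0^1h+o(\epsilon)\qquad(\epsilon\downarrow0).
\end{equation}
Moving the upper limit by at most $\eta$ on $\{d_w\le\epsilon\}$ changes the left side by $O(\eta\epsilon)$.

\begin{lemma}\label{lem:local}
For the rule \eqref{eq:price}, we have $L\le C|y|$ and, as $y\to0$,
\begin{align}
\E b(y)&=\bar b\one+H_my+o(|y|),\label{eq:mean}\\
\E[L;\ s=i,\,w=k]&=\tfrac12m^2\gamma\big((y_k-y_i)^+\big)^2+o(|y|^2),\label{eq:prem}\\
\E[A+L/m-\lambda\sigma]&=\bar E-\lambda R+\tfrac12y^\top H_my+o(|y|^2).\label{eq:cost}
\end{align}
For small $u$ there is a measurable choice $y(u)=H_m^{-1}u+o(|u|)$ with $\E b(y(u))=\bar b\one+u$.
\end{lemma}
\begin{IEEEproof}
Put $\epsilon=m(y_w-y_s)^+$. If $x>0$, then $L\le d_we^x\le\epsilon$. On $\{d_w\le\epsilon\}$, the cap $\log(1+A/N_w)$ is $\rho+O(|y|)$. Applying \eqref{eq:tie} with $h=1$ gives
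\[
\E[x;\ s=i,\,w=k]=m\gamma(y_k-y_i)^++o(|y|),
\]
and applying it with $h(v)=v$ gives \eqref{eq:prem}.

As functions of $\mu$, the quantities $\E\log^+(\mu/N_s)$ and $\E[(\mu-N_s)^+-\lambda\log^+(\mu/N_s)]$ have derivatives $\Pr\{N_s<\mu\}/\mu$ and $\Pr\{N_s<\mu\}(1-\lambda/\mu)$. Together with $\sum_i(y_k-y_i)=K(\Pi_\perp y)_k$ and $\sum_{i<k}(y_k-y_i)^2=K|\Pi_\perp y|^2$, these facts give \eqref{eq:mean} and \eqref{eq:cost}.

Finally, the map $y\mapsto y-H_m^{-1}(\E b(y)-\bar b\one-u)$ is continuous and equals $H_m^{-1}u+o(|y|)$. For small $u$ it maps the ball of radius $2|H_m^{-1}u|$ into itself. Brouwer's theorem gives a fixed point, and we take the lexicographically smallest one in that ball.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:log}: Achievability}\label{app:ach}

\subsection{Rates, and the Scheduler}

Let $m\in\{1,2\}$. Index the slots by the number $r$ remaining, including the current one. Let $\beta_r$ be the vector of undelivered bits and put $u_r=\beta_r/r-\bar b\one$, so that $u_T=0$. Fix a small $\delta<\bar b/4$ and a large $r_{\min}$.

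While $|u_r|\le\delta$ and $r>r_{\min}$, call the slot \emph{regular} and deliver $b(y(u_r))$. Let $r^*$ be the first non-regular slot. From then on, deliver $\beta_r/r$ in ordinary slots. Then
\begin{equation}\label{eq:mart}
u_{r-1}=u_r-\frac{\xi_r}{r-1},
\end{equation}
where $\xi_r=b(y(u_r))-\bar b\one-u_r$ in regular slots and $\xi_r=0$ afterwards. The $\xi_r$ are bounded martingale differences. For $r_{\min}$ large, $|u_r|\le2\delta$ always, so the backlogs stay positive until the last slot clears them.

The maximal form of Azuma's inequality gives
\[
\Pr\{r^*\ge r\}\le Ce^{-cr},\qquad \E|u_r|^4\le C/r^2 .
\]
Since $\E N<\infty$, the non-regular slots cost $O(1)$ in total. Let $\bar\xi_r=b(0)-\bar b\one$, evaluated on the same gains. These vectors are i.i.d., and $\E|\xi_r-\bar\xi_r|^2\to0$ as $r\to\infty$, uniformly in $T$. Define $\bar u_r$ by \eqref{eq:mart} with $\bar\xi$ in place of $\xi$. Orthogonality of the increments and \eqref{eq:trace} give
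\begin{equation}\label{eq:var}
\E|u_r-\bar u_r|^2=o(1/r),\qquad \E[u_r^\top H_m^{-1}u_r]\le(2\kappa_m+o(1))/r .
\end{equation}
The delivered bits total $RT$. Summing \eqref{eq:cost} over the slots, with the fourth moment controlling the remainders, we obtain
\begin{equation}\label{eq:ub}
\E\sum_{\rm regular}(A+L/m)\le T\bar E+(\kappa_m+o(1))\log T .
\end{equation}
For $m=1$, this is the required bound on $J_T^{\rm sch}$.

\subsection{The Downlink}

Use these rates with $m=2$. By \eqref{eq:ub}, it suffices to pay half of the total premium, up to $o(\log T)$ in expectation. Put $\mu=\lambda+y_s$. A regular slot with $L>0$ can deliver $b(y)$ as a layered slot in either of two ways:
\begin{itemize}
\item \emph{Pay:} $P=A+L$, inner size $\sigma-x$, $z=\log(1+L/\mu)$, and $x'=v=0$.
\item \emph{Redeem:} $P=A$, inner size $\sigma-x-v$, $v=-\log(1-L/\mu)$, and $x'=z=0$.
\end{itemize}
In both cases \eqref{eq:layer} holds with equality. The cap on $x$ in \eqref{eq:price} ensures that $\sigma-x-v\ge0$. Both $z$ and $v$ equal $L/\lambda+O(|y|L)$. The expected sum of these errors is $O(\sum_r\E|u_r|^3)=O(1)$.

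Let $O_{ik}$ be the number of undelivered bits of $W_k$ overheard by $i$. When $(s,w)=(i,k)$, redeem if $O_{ki}\ge v$, and pay otherwise. Take all pieces other than $v$ from unused bits, assuming for now that enough exist.

Consider one pair $\{i,k\}$. One of its two stocks grows only when the other is below a constant. Hence $\min(O_{ik},O_{ki})\le C$ at all times, and
\[
O_{ik}+O_{ki}\le|O_{ik}-O_{ki}|+2C .
\]
Let $L_{ik}$ be the total premium of the regular slots with $(s,w)=(i,k)$. Up to the errors above, $\lambda(O_{ik}+O_{ki})$ is the paid premium minus the redeemed premium, and $\lambda(O_{ik}-O_{ki})$ is $L_{ik}-L_{ki}$. The expected premium paid by this pair is therefore at most
\[
\tfrac12\E[L_{ik}+L_{ki}]+\tfrac12\E|L_{ik}-L_{ki}|+O(1).
\]

We claim that the middle term is $o(\log T)$. Subtracting the conditional means from the increments of $L_{ik}-L_{ki}$ leaves a martingale of variance $O(\log T)$. Put $q(\omega)=\omega|\omega|$ and $\omega_r=\bar u_{r,k}-\bar u_{r,i}$. By \eqref{eq:prem} and \eqref{eq:var}, the conditional means sum to a constant multiple of $\sum_rq(\omega_r)$, with an $L^1$ error of $o(\log T)$.

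For $r\le r'$, write $\omega_r=\omega_{r'}+Z$, where $Z$ is symmetric and independent of $\omega_{r'}$. We have $\E q(Z)=0$ and $|q(\omega+Z)-q(Z)|\le|\omega|(|\omega|+2|Z|)$. Thus
\[
\big|\E[q(\omega_r)q(\omega_{r'})]\big|\le C\,r^{-1/2}(r')^{-3/2}.
\]
Summing gives $\E(\sum_rq(\omega_r))^2=O(\log T)$, which proves the claim.

It remains to handle a shortage of unused bits. At the first shortage, switch permanently to ordinary slots with the same rates. Let $L_{\rm tot}$ be the sum of all premiums. The stocks never exceed $CL_{\rm tot}$, so a shortage requires $r\le C(1+L_{\rm tot})$. Splitting $L_{\rm tot}$ into conditional means and a martingale gives $\E L_{\rm tot}^2=O(\log^2T)$. The switch therefore costs at most
\[
\sum_{r\le\log^3T}\frac Cr+\E\big[L_{\rm tot};\ C(1+L_{\rm tot})>\log^3T\big]=O(\log\log T).
\]
Proposition \ref{prop:dl} now gives the bound on $J_T^{\rm dl}$.

\subsection{The Uplink}

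Let $\theta=(\log T)^{1/4}$. In the first $\lfloor\eta_0T\rfloor$ slots, use total received energy $e^\rho-1$. If $d_w>\theta/\sqrt T$, it all comes from $s$, who is credited with $\rho$ bits. Otherwise $s$ and $w$ each supply half, and each is credited with $\rho/2$ bits. Sharing adds $O(\theta^2)$ to the expected energy. Choose the constant $\eta_0>0$ so small that $|u|\le\delta/2$ surely at the end of this phase. At that time $\E|u|^2=O(1/T)$ and $\E|u|^4=O(1/T^2)$.

Suppose that a set $\cA$ contains exactly one of the two users sharing a slot. Its term in \eqref{eq:mac} then exceeds its credit by $\log\cosh(\rho/2)$. Let $\Omega$ be the minimum, over pairs of users, of the total excess in the slots they share. By the density in Appendix \ref{app:local} and Chebyshev's inequality, $\Omega\ge c\theta\sqrt T$ with probability $1-o(1)$. Condition \eqref{eq:mac} holds whenever the final credits equal $\bar bT\one+D$ with $\sum_kD_k=0$ and $\|D\|_1\le\Omega$.

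In the remaining slots, run the scheduler with $m=1$ and credit the scheduled rates, with one change. Start from $D=0$, and let $C_1$ bound $\|\Pi_\perp\xi_r\|_1$. As long as $\|D\|_1\le\Omega-C_1$, add $\Pi_\perp\xi_r$ to both $D$ and $\beta_{r-1}$ after the slot. This replaces $\xi_r$ by $\Pi_0\xi_r$ in \eqref{eq:mart}. The final credits have the required form.

The process $D$ is a martingale with bounded increments. By Doob's inequality, the condition on $D$ ever fails with probability at most $o(1)+C/\theta^2=o(1)$. Hence $\sum_r\E|\Pi_\perp u_r|^2=o(\log T)$, and only $\Pi_0u_r$ contributes to the logarithmic term in \eqref{eq:ub}. Its coefficient is $\frac12\operatorname{tr}(H_1^{-1}\Pi_0\Sigma)=\kappa_\infty$. Proposition \ref{prop:ul} completes the proof.

\section{Proof of Theorem \ref{thm:log}: Converse}\label{app:conv}

\subsection{Two Inequalities for Arbitrary Codes}

Use the conventions of Appendix \ref{app:two}. Let $\Lambda=\sum_t\sigma_t-RT$ be the unused sum capacity, so that $\Lambda\ge-o_n$. For a downlink code, let $U_{k,t}$ consist of $W_k$ and all outputs of user $k$ outside slot $t$, both past and future. Put
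\begin{equation}\label{eq:ell}
x_{k,t}=I(U_{k,t};Y_{k,t})\in[0,\sigma_t],\qquad \ell_{k,t}=\frac{d_k(e^{x_{k,t}}-1)}{N_se^{\sigma_t}} .
\end{equation}
The quantity $x_{k,t}$ measures how useful slot $t$ is to user $k$ in hindsight, and need not be causal. The first lemma shows that such use wastes sum capacity.

\begin{lemma}\label{lem:waste}
We have $\Lambda\ge\frac12\sum_t\ell_{w,t}-o_n$. For each fixed user $k$, we also have $\Lambda\ge\sum_t\ell_{k,t}-o_n$.
\end{lemma}
\begin{IEEEproof}
Fix an order of the users, and write $<j$ for the users preceding $j$. Then
\[
RT-o_n\le I(W;V^T)=\sum_t\sum_jI(W;Y_{j,t}\mid Y_{<j}^T,Y_j^{t-1}).
\]
Since the noise is independent across slots, each term is at most $I(X_t;Y_{j,t}|Y_{<j,t})$. So slot $t$ contributes at most $\sigma_t$.

If $k$ precedes $j$, Fano's inequality lets us add $W_k$ to the conditioning. The term is then also at most $I(X_t;Y_{j,t}|Y_{<j,t},U_{k,t})+o_n$. Suppose that in slot $t$ user $k$ is stronger than all of its predecessors. Use the first bound up to $k$ and the second after $k$. Up to $o_n$, the slot contributes at most
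\[
I(X_t;Y_{k,t})+I(X_t;V_t|Y_{k,t},U_{k,t})=x_{k,t}+I(X_t;V_t|U_{k,t}).
\]
By \eqref{eq:berg} and \eqref{eq:E2}, this is at most $\sigma_t+\log(1-\ell_{k,t})\le\sigma_t-\ell_{k,t}$.

Placing $k$ first proves the second claim. In any order, $w$ is stronger than its predecessors whenever it precedes $s$. For each slot, this happens in exactly one of a given order and its reverse. Averaging the two bounds proves the first claim.
\end{IEEEproof}

The second lemma limits how quickly a code can shift service among the users.

\begin{lemma}\label{lem:pot}
There are $\cF_t$-measurable concave functions $\Phi_t$ on $\{\varepsilon\in\mathbb R^K:\sum_k\varepsilon_k=0\}$ with $\Phi_0=0$ and $|\Phi_T(\varepsilon)|\le|\varepsilon|\,o_n$ such that, for $t_0<t_1$,
\begin{equation}\label{eq:pot}
\Phi_{t_1}(\varepsilon)-\Phi_{t_0}(\varepsilon)\le\sum_{t_0<t\le t_1}\Big[\varepsilon_s\sigma_t+\sum_k(\varepsilon_k-\varepsilon_s)^+x_{k,t}\Big]+3|\varepsilon|(\Lambda+o_n).
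\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\Phi_t(\varepsilon)$ be the minimum of $\sum_k\varepsilon_kI(W_k;V^t|W_{<k})$ over all orders of the users. It is concave and has the stated end values. Conditioning on more messages increases $I(W_k;V^t|\cdot)$. Swapping adjacent users therefore shows that sorting by decreasing $\varepsilon_k$ attains the minimum. With $\phi_t(\cA)=I(W_\cA;V^t)$, we obtain the Lov\'asz extension \cite{Lovasz}:
\begin{equation}\label{eq:lov}
\Phi_t(\varepsilon)=\varepsilon_{\min}\,I(W;V^t)+\int_{\varepsilon_{\min}}^{\varepsilon_{\max}}\phi_t(\{k:\varepsilon_k>\tau\})\,d\tau .
\end{equation}

Fix $\cA$. Let $\cT$ be the set of slots in $(t_0,t_1]$ with $s\notin\cA$, and let $\cT^c$ be its complement in $\{1,\dots,T\}$. By the chain rule,
\[
\phi_{t_1}(\cA)-\phi_{t_0}(\cA)\le\sum_{t_0<t\le t_1,\ s\in\cA}\sigma_t+I(V_\cT;V_{\cT^c})+H(W_\cA|V_{\cT^c}).
\]
Different slots are conditionally independent given $W$, so
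\[
I(V_\cT;V_{\cT^c})=I(W;V_\cT)+I(W;V_{\cT^c})-I(W;V^T)\le\Lambda+o_n .
\]
Fano's inequality and the chain rule give
\[
H(W_\cA|V_{\cT^c})\le\sum_{k\in\cA}I(W_k;Y_{k,\cT}|Y_{k,\cT^c})+o_n\le\sum_{k\in\cA}\sum_{t\in\cT}x_{k,t}+o_n .
\]
Finally, each slot outside $(t_0,t_1]$ adds at most $\sigma_t$ to $I(W;V^t)$. Hence
\[
I(W;V^{t_1})-I(W;V^{t_0})\ge\sum_{t_0<t\le t_1}\sigma_t-\Lambda-o_n .
\]
Substitute these bounds in \eqref{eq:lov}, noting that $\varepsilon_{\min}\le0$.
\end{IEEEproof}

For a scheduler, take instead $P_t=\cE(b_t)$, $x_{k,t}=b_{k,t}$ and $\Phi_t(\varepsilon)=\varepsilon^\top\sum_{\tau\le t}b_\tau$, with $\ell_{k,t}$ as in \eqref{eq:ell}. Formula \eqref{eq:E} gives $\cE(b)\ge N_s(e^{\sum_jb_j}-1)+d_k(e^{b_k}-1)$. Thus $\sigma_t-\sum_jb_{j,t}\ge\ell_{k,t}$ for every $k$, and the left sides sum to $\Lambda$. Both lemmas follow, now without the factor $\frac12$.

Fix a small $\eta>0$. With $m=1$ for schedulers and $m=2$ for downlink codes, we have shown \eqref{eq:pot} and
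\begin{equation}\label{eq:waste}
\Lambda\ge\sum_t\Big[\frac{1-\eta}m\,\ell_{w,t}+\frac\eta K\sum_k\ell_{k,t}\Big]-o_n .
\end{equation}
For an uplink code, let $P_t$ be the total energy in slot $t$, and take $m=\infty$ and $x_{k,t}=0$. Then \eqref{eq:waste} is the sum-rate bound $\Lambda\ge-o_n$. In this case \eqref{eq:pot} will be needed only for $\varepsilon=0$, where it is trivial.

\subsection{A Bound for One Slot}

Put $\alpha_w=(1-\eta)^2/m$, and $\alpha_k=(1-\eta)\eta/K$ for the other users. Let
\[
\Psi(y)=\sup_{0\le x_k\le\sigma}\Big\{(\lambda+y_s)\sigma-N_s(e^\sigma-1)+\sum_{k\ne s}\big[(y_k-y_s)^+x_k-\lambda\alpha_k\ell_k\big]\Big\},
\]
where the supremum is over both $\sigma$ and $x$. Let $\varphi(\mu)=\max_{\sigma\ge0}\{\mu\sigma-N_s(e^\sigma-1)\}$, so that $\E\varphi(\lambda)=\lambda R-\bar E$. Since $N_s$ is bounded below,
\[
\varphi(\lambda)-\lambda\sigma+N_s(e^\sigma-1)\ge c(\sigma-\rho)^2+(N_s-\lambda)^+\sigma .
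\]
Comparing with the choice $(\sigma,x)=(\rho,0)$, we may restrict the supremum to points where the left side is at most $C|y|(\sigma+\rho)$. For $|y|$ small in terms of $\eta$, such points satisfy $\sigma\le\rho+\eta$, and either $\sigma=0$ or $N_se^\sigma\le\lambda/(1-\eta)$. Hence
\begin{equation}\label{eq:psi}
\Psi(y)\le\varphi(\lambda)+y^\top b(0)+Q(y),
\end{equation}
where
\[
Q(y)=\varphi(\lambda+y_s)-\varphi(\lambda)-y_s\rho+\sum_{k\ne s}\int_0^{\rho+\eta}\big(y_k-y_s-(1-\eta)\alpha_kd_ke^z\big)^+dz .
\]
The function $Q$ is convex and non-negative. Its first three terms have mean $p|y|^2/(2\lambda K)+o(|y|^2)$. For $m\in\{1,2\}$, apply \eqref{eq:tie} with $h(v)=1-v$. It shows that the term $k=w$ has mean at most $(1+C\eta)m\gamma K|\Pi_\perp y|^2/2$ for small $y$. Any other term is non-zero only if three noise levels lie within $C|y|/\eta$ of each other, so its mean is $O_\eta(|y|^3)$. Thus, for small $y$,
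\begin{equation}\label{eq:Q}
\E Q(y)\le\tfrac12(1+C\eta)\,y^\top H_my .
\end{equation}
For $m=\infty$ we use only multiples of $\one$. The integrals then vanish, and \eqref{eq:Q} holds with $y^\top H_\infty y=p|y|^2/(\lambda K)$.

\subsection{Martingale Prices}

Let $r_0=T$ and $r_j=\lceil r_{j-1}/(1+\eta)\rceil$. Stop at the first index $j_*$ for which $r_{j_*}$ is below a large constant depending on $\eta$. Block $j$ consists of the $n_j=r_{j-1}-r_j$ slots ending at $t_j=T-r_j$. The last $r_{j_*}$ slots form one further block.

Let $\zeta_j$ be the sum of $b(0)-\bar b\one$ over block $j$. Obtain $\tilde\zeta_j$ by clipping each coordinate of $\zeta_j$ at $\pm r_j^{2/3}$ and then subtracting the mean. By Hoeffding's inequality, clipping occurs with probability at most $C\exp(-cr_j^{1/3})$. Define
\[
y_j=-\sum_{i\le j}\frac{H_m^{-1}\tilde\zeta_i}{r_i}=\nu_j\one+\varepsilon_j,\qquad\varepsilon_j=\Pi_\perp y_j,
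\]
and use $y_{j_*}$ again in the final block. This is an $\cF_{t_j}$-martingale with mean zero. Surely $\sum_j|y_j|\le C_\eta r_{j_*}^{-1/3}$, which we can make as small as we wish.

Write $j=j(t)$ for the block containing $t$. Since $\sigma_t$ is adapted,
\[
\lambda RT+\E[(\lambda+\nu_{j_*})\Lambda]=\sum_t\E[(\lambda+\nu_j)\sigma_t].
\]
Concavity gives $\E\Phi_{t_{j-1}}(\varepsilon_j)\le\E\Phi_{t_{j-1}}(\varepsilon_{j-1})$. Apply \eqref{eq:pot} to each block with $\varepsilon=\varepsilon_j$. The expected left sides then sum to at least $\E\Phi_T(\varepsilon_{j_*})$, which tends to zero with $n$. Adding this relation to the previous display gives
\[
\lambda RT+\E\Big[\Big(\lambda+\nu_{j_*}-3\sum_j|\varepsilon_j|\Big)\Lambda\Big]\le\sum_t\E\Big[(\lambda+y_{j,s})\sigma_t+\sum_k(y_{j,k}-y_{j,s})^+x_{k,t}\Big]+\E o_n .
\]
The coefficient of $\Lambda$ is bounded and is at least $(1-\eta)\lambda$. Insert \eqref{eq:waste}, subtract $\E\sum_tP_t$, and let $n\to\infty$. The energy $J$ of the strategy satisfies $J\ge\lambda RT-\sum_t\E\Psi_t(y_j)$, where the subscript $t$ indicates the gains used. By \eqref{eq:psi},
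\begin{equation}\label{eq:dual}
J-T\bar E\ge\sum_{j\le j_*}\Big(-\E[y_j^\top\zeta_j]-\sum_{t\text{ in block }j}\E Q_t(y_j)\Big)-O_\eta(1).
\end{equation}

The right side no longer depends on the code. The blocks are independent, and $n_i/r_i^2\le(1+\eta)(1/r_i-1/r_{i-1})$. By \eqref{eq:trace} and the bound on clipping,
\[
-\E[y_j^\top\zeta_j]\ge(1-\eta)\frac{2\kappa_mn_j}{r_j},\qquad \E[y_j^\top H_my_j]\le(1+C\eta)\frac{2\kappa_m}{r_j}.
\]

The price $y_j$ depends slightly on the gains in slot $t$. Let $y_j'$ be obtained by resampling those gains. It has the law of $y_j$, is independent of slot $t$, and satisfies $|y_j-y'_j|\le C/r_j$. By convexity and non-negativity,
\[
Q_t(y_j)\le(1-\eta)\,Q_t\Big(\frac{y'_j}{1-\eta}\Big)+\eta\sum_vQ_t(v),
\]
where $v$ runs over the vertices of a fixed cube in the range of $H_m^{-1}$, centered at zero and of side $O(1/(\eta r_j))$. Now \eqref{eq:Q} gives
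\[
\E Q_t(y_j)\le(1+C\eta)\kappa_m/r_j+O_\eta(r_j^{-2}).
\]
Finally, $\sum_jn_j/r_j\ge\log(T/r_{j_*})$ and $\sum_jn_j/r_j^2=O(1)$. So \eqref{eq:dual} yields
\[
J-T\bar E\ge(1-C\eta)\kappa_m\log T-O_\eta(1).
\]
Let $T\to\infty$ and then $\eta\to0$.

\section{Proof of Theorem \ref{thm:cube}}\label{app:cube}

\subsection{Upper Bound}

Put $\chi=K^{1/3}$ and $G=36\chi$. Take a sequence of downlink codes that delivers $b\one$ with finite energy, and let
\[
C_{k,t}=\min\{\log(1+g_{k,t}P_t),\,Kb+1\}.
\]
For adapted time shares $\alpha_{k,t}$, the rates $\alpha_{k,t}C_{k,t}$ can be scheduled with energy $P_t$. By Koml\'os' theorem and Fatou's lemma, it suffices to prove that
\begin{equation}\label{eq:short}
\min_\alpha\ \E\max_k\Big(\frac bG-\sum_t\alpha_{k,t}C_{k,t}\Big)^+\longrightarrow0\qquad(n\to\infty).
\end{equation}

\emph{Duality.} Write the expectation in \eqref{eq:short} as a supremum over random weights $\zeta_k\ge0$ with $\sum_k\zeta_k\le1$. The resulting function is continuous and affine in each of $\alpha$ and $\zeta$. Both range over weakly compact convex subsets of $L^2$, so the minimax theorem \cite{Sion} allows us to interchange them.

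Fix $\zeta$ with $z=\E\sum_k\zeta_k>0$. Let $\Q$ be the joint law of the fading and of a hidden user $k^*$ that has density $\zeta_k/z$ on $\{k^*=k\}$. Put
\[
\pi_{k,t}=\Q(k^*=k\,|\,\cF_t),\qquad M=\E_\Q\sum_t\max_k\pi_{k,t}C_{k,t}.
\]
Minimizing over $\alpha$ gives the value $z(b/G-M)$. We will show that
\begin{equation}\label{eq:key}
\tfrac12\min_kH(W_k)-\E_\Q H(W_{k^*}|Y_{k^*}^T)\le18\chi M .
\end{equation}
Since $z\,\E_\Q H(W_{k^*}|Y_{k^*}^T)\le\E\sum_kH(W_k|Y_k^T)\to0$ uniformly in $\zeta$, this proves \eqref{eq:short}.

\emph{Three phases.} We first interpolate $\pi$ as a continuous $\Q$-martingale on $[0,T]$. Between times $t-1$ and $t$, show an observer the process $v\pi_t+\mathsf B_v$ for $0\le v<\infty$, where $\mathsf B$ is an independent Brownian motion in $\mathbb R^K$. Then reveal the gains of slot $t$. By Bayes' formula, the observer's posterior for $k^*$ moves continuously from $\pi_{t-1}$ to $\pi_t$. This randomness is used only in the analysis, and information quantities are evaluated with it fixed.

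Let $\tau_0(k)=0$ and $\tau_3(k)=\infty$. For $i=1,2$, let $\tau_i(k)$ be the first time that $\pi_k\ge\chi^{i-3}$, or $\infty$ if there is none. User $k$ is in \emph{phase $i$} in slot $t$ if $\tau_i(k)\le t<\tau_{i+1}(k)$. For $i=0,1,2$, let $U_t^i$ collect the slot-$t$ outputs of all users $j$ with $\pi_{j,t}\ge\chi^{i-3}/6$. By degradedness, for large $n$,
\begin{equation}\label{eq:stream}
I(W;U_t^i)\le6\chi^{3-i}\max_j\pi_{j,t}C_{j,t}.
\end{equation}
Give user $k$ the virtual output $\tilde Y_{k,t}=U_t^i$ while it is in phase $i$.

By optional stopping, the probability that $\pi_{k^*}$ is below $\chi^{i-3}/6$ in some slot $t\ge\tau_i(k^*)$ is at most
\[
\frac{\chi^{i-3}}6\sum_k\Q(\tau_i(k)\le T)\le\frac16 .
\]
For $i=0$ the last step uses $\chi^3=K$. For $i=1,2$ it uses $\chi^{i-3}\Q(\tau_i(k)\le T)\le\Q(k^*=k)$. With probability at least $\frac12$, the virtual outputs of $k^*$ therefore contain all of its true outputs.

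Order the users by increasing $\tau_1$, breaking ties by index, and denote this order by $\prec$. Since the messages are independent, the left side of \eqref{eq:key} is at most
\[
\E_\Q I(W_{k^*};\tilde Y_{k^*}^T\mid W_{\prec k^*}).
\]
We split this quantity by the chain rule into the three phases.

\emph{Phase 0.} The contribution of user $k$ is determined at time $\min(\tau_1(k),T)$. It vanishes if $\tau_1(k)=0$. Otherwise, by continuity, $\pi_k\le\chi^{-2}$ at that time. The expected contribution is therefore at most
\[
\chi^{-2}\,\E_\Q\sum_kI(W_k;U^0_1,\dots,U^0_T|W_{\prec k})\le\chi^{-2}\,\E_\Q\sum_tI(W;U_t^0)\le6\chi M .
\]

\emph{Phase 1.} Suppose that $j\prec k$ are both in phase 1 in slot $t$. User $k$ stayed in phase 0 at least as long as $j$, so $\tilde Y_k^{t-1}$ contains $\tilde Y_j^{t-1}$. The conditionings are thus nested, and the chain rule gives
\[
\sum_{k\text{ in phase }1}I(W_k;U_t^1\mid\tilde Y_k^{t-1},W_{\prec k})\le I(W,V^{t-1};U_t^1)=I(W;U_t^1).
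\]
Each term is determined at time $t$ and has weight $\pi_{k,t}\le\chi^{-1}$. By \eqref{eq:stream}, this phase contributes at most $6\chi M$.

\emph{Phase 2.} Slot $t$ contributes at most $I(W;U_t^2)$, so the total is again at most $6\chi M$. This proves \eqref{eq:key} and part (a).

\subsection{Lower Bound}

Let $h=\lfloor K^{1/3}\rfloor$, and let $S$ be large. In each slot a user is \emph{off}, \emph{on} or \emph{free}, meaning that its gain is $1/S$, $1$ or $S^K$. Users are off unless stated otherwise. Label $h^3$ users by $(l,i,j)\in\{1,\dots,h\}^3$, and call $l$ the user's group. Any remaining users are free in the first slot. Let all $i_l$ and $j_l$ be independent and uniform on $\{1,\dots,h\}$. The slots are as follows.
\begin{enumerate}
\item For $l=1,\dots,h$: one slot in which the users $(l,i,\cdot)$ with $i\ne i_l$ are free, followed by $h$ slots in which all groups above $l$ are on.
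\item For $l=h,\dots,1$: one slot in which the users $(l,\cdot,j)$ with $j\ne j_l$ are free, followed by one slot in which all groups below $l$ are on.
\item One slot in which all users are on.
\end{enumerate}
The slots are independent. Exactly $h$ users are never free, namely the \emph{survivors} $(l,i_l,j_l)$.

A code with energy $S/T$ per slot delivers packets of size $b=\log(1+S/T)$, as follows. For large $S$, time sharing serves all free users within their slot. In round 1, multicast the $h$ packets of the users $(l,i_l,\cdot)$ to the higher groups. In round 2, multicast the packet of survivor $l$ to the lower groups. Each survivor now holds the packets of all other survivors. In the last slot, multicast the bitwise sum of the survivors' packets. Thus $J_T^{\rm dl}(b\one)\le S$.

Now take a scheduler that delivers $b\one/G$ with expected energy at most $S+1$. There are finitely many equally likely realizations, so its energy is $O(S)$ in every slot. In one slot it can deliver $O(1)$ bits to the off users and at most $\log S+O(1)$ bits in total to the on users.

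Given the gains so far, an on user is a survivor with probability $h^{-2}$ in round 1 and at most $h^{-1}$ in round 2. These rounds have at most $h^2$ and $h$ slots with on users. Including the last slot, the survivors receive at most $3\log S+O(1)$ bits in expectation. Hence $hb/G\le3\log S+O(1)$. If $G<h/3$, this is impossible for large $S$, which proves part (b).

\begin{thebibliography}{99}

\bibitem{LJ} J.~Lee and N.~Jindal, ``Asymptotically optimal policies for hard-deadline scheduling over fading channels,'' arXiv:0906.5397, 2009.

\bibitem{Fu} A.~Fu, E.~Modiano, and J.~N. Tsitsiklis, ``Optimal transmission scheduling over a fading channel with energy and deadline constraints,'' \emph{IEEE Trans. Wireless Commun.}, vol.~5, no.~3, 2006.

\bibitem{LJ0} J.~Lee and N.~Jindal, ``Energy-efficient scheduling of delay constrained traffic over fading channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~8, no.~4, 2009.

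\bibitem{Negi} R.~Negi and J.~M. Cioffi, ``Delay-constrained capacity with causal feedback,'' \emph{IEEE Trans. Inform. Theory}, vol.~48, no.~9, 2002.

\bibitem{Tarello} A.~Tarello, J.~Sun, M.~Zafer, and E.~Modiano, ``Minimum energy transmission scheduling subject to deadline constraints,'' \emph{Wireless Networks}, vol.~14, no.~5, 2008.

\bibitem{Shuman} D.~I. Shuman, M.~Liu, and O.~Q. Wu, ``Energy-efficient transmission scheduling with strict underflow constraints,'' arXiv:0908.1774, 2009.

\bibitem{Ovaisi} Z.~Ovaisi, N.~Devroye, H.~Seferoglu, B.~Smida, and D.~Tuninetti, ``On erasure broadcast channels with hard deadlines,'' arXiv:1807.11623, 2018.

\bibitem{Neely} M.~J. Neely, ``Optimal energy and delay tradeoffs for multiuser wireless downlinks,'' \emph{IEEE Trans. Inform. Theory}, vol.~53, no.~9, 2007.

\bibitem{Berry} R.~A. Berry and R.~G. Gallager, ``Communication over fading channels with delay constraints,'' \emph{IEEE Trans. Inform. Theory}, vol.~48, no.~5, 2002.

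\bibitem{CTV} G.~Caire, D.~Tuninetti, and S.~Verd\'u, ``Variable-rate coding for slowly fading Gaussian multiple-access channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~50, no.~10, 2004.

\bibitem{KH} R.~Knopp and P.~A. Humblet, ``Information capacity and power control in single-cell multiuser communications,'' in \emph{Proc. IEEE ICC}, 1995.

\bibitem{TH} D.~N.~C. Tse and S.~V. Hanly, ``Multiaccess fading channels,'' Parts I and II, \emph{IEEE Trans. Inform. Theory}, vol.~44, no.~7, 1998.

\bibitem{LG} L.~Li and A.~J. Goldsmith, ``Capacity and optimal resource allocation for fading broadcast channels,'' Parts I and II, \emph{IEEE Trans. Inform. Theory}, vol.~47, no.~3, 2001.

\bibitem{ElGamal} A.~El~Gamal, ``Capacity of the product and sum of two unmatched broadcast channels,'' \emph{Probl. Inform. Transm.}, vol.~16, no.~1, 1980.

\bibitem{Tse} D.~N.~C. Tse, ``Optimal power allocation over parallel Gaussian broadcast channels,'' in \emph{Proc. IEEE ISIT}, 1997.

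\bibitem{JVG} N.~Jindal, S.~Vishwanath, and A.~Goldsmith, ``On the duality of Gaussian multiple-access and broadcast channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~50, no.~5, 2004.

\bibitem{Lueker} G.~S. Lueker, ``Average-case analysis of off-line and on-line knapsack problems,'' \emph{J. Algorithms}, vol.~29, no.~2, 1998.

\bibitem{Jasin} S.~Jasin, ``Reoptimization and self-adjusting price control for network revenue management,'' \emph{Oper. Res.}, vol.~62, no.~5, 2014.

\bibitem{Bray} R.~L. Bray, ``Logarithmic regret in multisecretary and online linear programs with continuous valuations,'' arXiv:1912.08917.

\bibitem{BSS} D.~B. Brown, J.~E. Smith, and P.~Sun, ``Information relaxations and duality in stochastic dynamic programs,'' \emph{Oper. Res.}, vol.~58, no.~4, 2010.

\bibitem{OL} L.~H. Ozarow and S.~K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inform. Theory}, vol.~30, no.~4, 1984.

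\bibitem{GT} L.~Georgiadis and L.~Tassiulas, ``Broadcast erasure channel with feedback: Capacity and algorithms,'' in \emph{Proc. NetCod}, 2009.

\bibitem{Tuncel} E.~Tuncel, ``Slepian--Wolf coding over broadcast channels,'' \emph{IEEE Trans. Inform. Theory}, vol.~52, no.~4, 2006.

\bibitem{TP} K.~F. Trillingsgaard and P.~Popovski, ``Block-fading channels with delayed CSIT at finite blocklength,'' arXiv:1401.7134, 2014.

\bibitem{BK} Y.~Birk and T.~Kol, ``Informed-source coding-on-demand (ISCOD) over broadcast channels,'' in \emph{Proc. IEEE INFOCOM}, 1998.

\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inform. Theory}, vol.~60, no.~5, 2014.

\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.

\bibitem{Bergmans} P.~P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inform. Theory}, vol.~20, no.~2, 1974.

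\bibitem{Komlos} J.~Koml\'os, ``A generalization of a problem of Steinhaus,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~18, 1967.

\bibitem{Lovasz} L.~Lov\'asz, ``Submodular functions and convexity,'' in \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem{Sion} M.~Sion, ``On general minimax theorems,'' \emph{Pacific J. Math.}, vol.~8, no.~1, 1958.

\end{thebibliography}
\end{document}
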